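\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[french,english]{babel}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\renewcommand{\a}{\alpha}
\newcommand{\step}[1]{\medskip\noindent\textit{Step #1.}}

\begin{document}
\title{Fisher-KPP propagation with fractional diffusion in periodic media:\\ the exact law for a finite population}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a periodic medium, Fisher-KPP fronts with fractional diffusion spread exponentially in time, with exponent $|\lambda_1|/(d+2\a)$, where $\lambda_1$ is a periodic principal eigenvalue. We determine what becomes of this law in a population with $N$ individuals per site. Let $2\a<d$, which is no restriction if $d\ge2$. The law holds until time $2\log N/|\lambda_1|$, and from then on the exponent is multiplied by $d/(d+2\a)$ whenever time doubles. This locates the front as $N\to\infty$, uniformly over all later times. For each fixed $N\ge2$, the logarithm of the invading population is almost surely equivalent to an explicit power of $t$ times a log-periodic function, which is not constant when $N$ is large.
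\end{abstract}

\selectlanguage{french}
\begin{abstract}
{\bf Propagation de Fisher-KPP avec diffusion fractionnaire en milieu périodique : la loi exacte pour une population finie.}
Avec $N$ individus par site et $2\a<d$, la propagation exponentielle ne dure qu'un temps d'ordre $\log N$. Nous déterminons la loi qui lui succède, une exponentielle étirée à oscillations log-périodiques.
\end{abstract}

\section*{Version française abrégée}
Chaque site de $\Z^d$ porte $N$ individus, qui échangent leurs places selon un noyau comparable à $|z|^{-d-2\a}$. Un mutant situé en $x$ convertit chaque résident du même site au taux $\mu(x)/N$, où $\mu>0$ est périodique. La limite de champ moyen est l'équation \eqref{kpp}. Partons d'un seul mutant et supposons $2\a<d$. Soit $\eta=\log_2\frac{2d}{d+2\a}$, et soit $\Pi$ l'interpolée affine de $t^\eta$ entre les puissances de $2$. Selon le théorème~\ref{thm1}, le rayon $R_N(t)$ de la région envahie est donné, quand $N\to\infty$, par
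$$\log R_N(t)\sim\frac{\log N}{d-2\a}\Big(\Pi\Big(\frac{|\lambda_1|t}{\log N}\Big)-1\Big).$$
Le théorème~\ref{thm2} donne un équivalent presque sûr quand $t\to\infty$, pour tout $N\ge2$ fixé. Les preuves comparent la population au temps $t$ à deux populations au temps $t/2$, reliées par un grand saut.

\selectlanguage{english}
\section{Introduction: Motivation and main results}
This paper concerns the invasion of a finite population whose mean-field description is
\begin{equation}\label{kpp}
u_t+\cL u=\mu(x)u(1-u),\qquad \cL u(x)=\sum_{y}J(x-y)\big(u(x)-u(y)\big),\qquad x\in\Z^d,\ t>0.
\end{equation}
Here $\a\in(0,1)$, and $J$ is even and lies between two positive multiples of $(1+|z|)^{-(d+2\a)}$, so that $\cL$ is a lattice version of $(-\Delta)^\a$. We use the maximum norm on $\Z^d$. The function $\mu$ is positive and $\ell$-periodic in each variable. The principal periodic eigenvalue $\lambda_1$ of $\cL-\mu$ is then negative, and $\phi_1>0$ denotes its eigenfunction.

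The population is the usual exchange-and-reaction system, of the kind introduced in \cite{DFL}. Every site has $N\ge2$ \emph{slots}, each holding one individual, which is either a \emph{mutant} or a \emph{resident}.
\begin{itemize}
\item The contents of two distinct slots, at sites $x$ and $y$, are exchanged at rate $J(x-y)/N$.
\item Each mutant at $x$ converts each resident at $x$ into a mutant at rate $\mu(x)/N$.
\end{itemize}
At time $0$ there is one mutant, at the origin. Let $u_N(x,t)$ be the proportion of mutants at $x$, and $Z(t)$ their total number. The drift of $u_N$ is exactly $-\cL u_N+\mu u_N(1-u_N)$. We ask where $u_N$ passes from $1$ to $0$, and for how long \eqref{kpp} predicts this correctly.

For the standard Laplacian, the equation spreads at a constant speed, given in periodic media by the Freidlin-G\"artner formula \cite{FG}. In a homogeneous one-dimensional medium, a finite population changes this speed only by a term of order $(\log N)^{-2}$. This was predicted by Brunet and Derrida \cite{BD} and proved for the noisy equation in \cite{MMQ}.

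For $\a\in(0,1)$, Cabr\'e and Roquejoffre \cite{CR} proved that propagation is exponential. Cabr\'e, Coulon and Roquejoffre \cite{CCR} then showed that in periodic media the level sets lie, in every direction, at
\begin{equation}\label{ccr}
|x|\asymp e^{\frac{|\lambda_1|}{d+2\a}t}.
\end{equation}
They work on $\mathbb R^d$ with the nonlinearity $\mu u-u^2$, which has the same linearisation as ours; see \cite{Le,ST} for extensions. The law \eqref{ccr} comes from the amplification of densities far below $1/N$, and it has long been understood that individuals cannot follow it forever \cite{Mo,BH}. When $2\a<d$, Hallatschek and Fisher \cite{HF} predicted a radius $\exp(Bt^\eta)$, with
$$\eta=\log_2\frac{2d}{d+2\a}\in(0,1),$$
in a model where a site is invaded as soon as it is hit. This model is long-range first-passage percolation, for which Chatterjee and Dey \cite{CD} proved that the diameter is $\exp(t^{\eta+o(1)})$ in probability. Sharp asymptotics and possible oscillations of passage times are listed as open in \cite{CDK}. For the graph distance in long-range percolation they were obtained in \cite{BL,BK}, following \cite{Bi}. None of these percolation models contains the KPP growth, so they say neither when \eqref{ccr} ends nor how $\lambda_1$ enters afterwards.

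Let $\Pi$ be the continuous function on $(0,\infty)$ that equals $t^\eta$ at the points $2^k$, $k\in\Z$, and is affine in between. Define
\begin{equation}\label{law}
\tau=\frac{\log N}{|\lambda_1|},\qquad \log R_N(t)=\frac{\log N}{d-2\a}\big(\Pi(t/\tau)-1\big)\quad\hbox{for } t\ge\tau .
\end{equation}
Our first result is the law of propagation, uniformly in time.

\begin{theorem}\label{thm1}
Assume that $2\a<d$, and fix $T>1$ and $\eps>0$. As $N\to\infty$, uniformly in $t\ge T\tau$,
\begin{equation}\label{level}
\sup_{|x|\le R_N(t)^{1-\eps}}\E\big[1-u_N(x,t)\big]\to0,\qquad \sup_{|x|\ge R_N(t)^{1+\eps}}\E\, u_N(x,t)\to0 .
\end{equation}
Moreover, $\displaystyle\sup_{t\ge T\tau}\Big|\frac{\log Z(t)}{\log(NR_N(t)^d)}-1\Big|\to0$ in probability.
\end{theorem}

For $\tau\le t\le2\tau$ one has $R_N(t)^{d+2\a}=e^{|\lambda_1|t}/N$, which is \eqref{ccr} for an initial density $1/N$. On $[2^k\tau,2^{k+1}\tau]$ the slope of $\log R_N$ is
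$$\frac{|\lambda_1|}{d+2\a}\Big(\frac d{d+2\a}\Big)^k .$$
The exponential law is thus the first of infinitely many regimes. The second result treats a fixed population size, however small.

\begin{theorem}\label{thm2}
Assume that $2\a<d$, and let $N\ge2$. There is a deterministic, concave, increasing function $\Phi_N>0$ on $(0,\infty)$, with $\Phi_N(2t)=2^\eta\Phi_N(t)$, such that the following hold as $t\to\infty$.
\begin{itemize}
\item[(i)] $\log Z(t)\sim d\,\Phi_N(t)$ almost surely.
\item[(ii)] For every $\eps>0$, the limits \eqref{level} hold with $e^{\Phi_N(t)}$ in place of $R_N(t)$.
\item[(iii)] The logarithm of the distance to the farthest mutant is equivalent to $\frac d{2\a}\Phi_N(t)$ in probability.
\end{itemize}
As $N\to\infty$ one has $\Phi_N(t)\sim\frac{\log N}{d-2\a}\Pi(t/\tau)$, uniformly in $t>0$. In particular, if $N$ is large, then $t^{-\eta}\log Z(t)$ almost surely has no limit.
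\end{theorem}

The independence of direction found in \cite{CCR} therefore survives. So does the role of the eigenvalue, since for large $N$ the function $\Phi_N(t)$ is of order $(\log N)^{1-\eta}(|\lambda_1|t)^\eta$. On the other hand, by (iii), the mutants reach much farther than the front.

Several ideas in the proofs come from percolation. Cutting a path at a long jump to bound a first moment is due to Trapman \cite{Tr} and is used in \cite{CD}. The dyadic hierarchy is from \cite{Bi}, and is the source-and-funnel picture of \cite{HF}. Limits along a doubling scale appear in \cite{BL}. The function $\Pi$ also arises in \cite{BK}, with one edge of the graph playing the role of the time $\tau$. What has to be added here is a hierarchy, uniform in $N$, that starts from the KPP growth, and a proof that at fixed $N$ the almost sure growth matches that of the mean.

\section{The proof of Theorem \ref{thm1}}
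Write $\beta=d+2\a$, $\theta=d/\beta$, $\lambda=|\lambda_1|$ and $L=\log N$, so that $2\theta=2^\eta\in(1,2)$. In this section $c$ and $C$ depend only on $d,\a,J,\mu$. Set $h(t)=\lambda t$ for $t\le\tau$ and $h(t)=\log(NR_N(t)^d)$ for $t\ge\tau$. From \eqref{law}, $h$ is concave and increasing, and
\begin{equation}\label{hrec}
h(t)=(1-\theta)L+2\theta h(t/2),\qquad cL(t/\tau)^\eta\le h(t)\le CL(t/\tau)^\eta\qquad\hbox{for } t\ge\tau .
\end{equation}

\step1 We describe the dynamics by paths. For slots $a,b$, write $a-b$ for the difference of their sites. Let $B(a,r)$ be the set of sites within distance $r$ of $a$; a set of sites is identified with the set of its slots. Take independent Poisson processes of \emph{exchanges}, at rate $J(a-b)/N$ for each unordered pair of distinct slots, and of \emph{arrows}, at rate $\mu(x)/N$ for each ordered pair of distinct slots at $x$. A \emph{path} runs forward in time. It must follow each exchange involving its slot, it may follow an arrow leaving its slot, and otherwise it stays put.

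Let $A^{F,D}_t$ be the set of slots reached at time $t$ by paths that start in the finite set $F$ and stay in the set of sites $D$. We call it the process \emph{confined} to $D$. It is the Markov chain in which mutants are lost on leaving $D$. We omit $D$ when $D=\Z^d$. Then $A^F_t$ is the set of mutants issued from $F$, and $|A_t^F|$ is nondecreasing in $t$. Three properties will be used.

(P1) Reversing time and the arrows preserves the law. Hence the set of slots at time $t-s$ from which $b$ is reached at time $t$ has the law of $A^b_s$.

(P2) Each individual performs the random walk $W$ with jump rates $J$. The expected number of paths from a given slot whose trajectory in $\Z^d$, up to time $t$, has a given property is at most $e^{t\max\mu}$ times the probability that $W$ has it. In particular, for some constant $C_0$, the expected number of paths with more than $n$ jumps is at most $e^{C_0t-n}$.

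(P3) If $D_1,\dots,D_n$ are disjoint subsets of $D$, then $A^{F,D}$ can be coupled so as to contain the union of \emph{independent} chains $\xi^i$ with the laws of $A^{F\cap D_i,D_i}$. Indeed, use the same clocks for all chains, with one exception. When $a\in\xi^i$ and $b\in A^{F,D}\setminus D_i$, the exchange $\{a,b\}$ does not change $A^{F,D}$. Ignore it, and remove $a$ from $\xi^i$ by a separate clock of the same rate. The inclusion is preserved. Each transition changes at most one $\xi^i$, at a rate depending only on $\xi^i$, which gives the independence.

\step2 We turn to upper bounds. Let $M(t)=\max_a\E|A^a_t|$. The expectation of $\sum_{b\in A_t^a}\phi_1(b)$ grows at rate at most $\lambda$, so $M(t)\le Ce^{\lambda t}$. Also $M(s+t)\le M(s)M(t)$. Let $H$ be the least concave majorant of $\log M$ on $[0,\infty)$. It is nonnegative and nondecreasing, and $H(t)\le\lambda t+C$.

\begin{lemma}\label{upper}
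Let $t,r\ge1$ and $Q=e^{2H(t/2)}$.
\begin{itemize}
\item[(a)] The expected number of slots reached at time $t$ by a path from $a$ that leaves $B(a,r)$ is at most $1+Ct^3r^{-2\a}Q$.
\item[(b)] For $x\neq0$, $\ \E\,u_N(x,t)\le Ct\,(t+\log|x|)^\beta|x|^{-\beta}Q/N$.
\item[(c)] For all $s\ge0$, $\ H(s)\le(1-\theta)L+2\theta H(s/2)+C\log(2+s)$.
\end{itemize}
\end{lemma}

\begin{proof}
By concavity, $\int_0^tM(s)M(t-s)\,ds\le tQ$.

(a) Let $n=C_0t$. By (P2), paths with more than $n$ jumps contribute at most $1$. Any other path that leaves $B(a,r)$ follows an exchange of length at least $r/n$. A given slot takes part in such exchanges at rate at most $C(n/r)^{2\a}$. Integrate over the time $s$ of the exchange and sum over its two slots. Since the clocks before and after $s$ are independent, these paths contribute at most $C(n/r)^{2\a}\int_0^tM(s)M(t-s)\,ds$.

(b) Let $n=C_0t+\beta\log|x|$. Paths with more than $n$ jumps contribute at most $|x|^{-\beta}/N$. Any other path to a given slot $b$ at $x$ follows an exchange of length at least $|x|/n$, whose rate is at most $C(n/|x|)^\beta/N$. Summing over its first slot gives a factor at most $M(s)$. By (P1), summing over its second slot gives a factor at most $M(t-s)$.

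(c) If $Q\ge N$, use (a) with $r=(Q/N)^{1/\beta}$ to get
$$M(t)\le N(2r+1)^d+1+Ct^3r^{-2\a}Q\le Ct^3N^{1-\theta}Q^\theta .$$
If $Q<N$, then $M(t)\le M(t/2)^2\le Q\le N^{1-\theta}Q^\theta$. For $s\le1$ we have $M(s)\le C$. So the right-hand side of (c) majorises $\log M$, and it is concave.
\end{proof}

The difference $e=H-h$ is at most $C$ on $[0,\tau]$. By (c) and \eqref{hrec}, it satisfies $e(t)\le2\theta e(t/2)+C\log(2+t)$ for $t\ge\tau$. As $2\theta>1$, iteration gives $e(t)\le C(t/\tau)^\eta\log L$ for $t\ge\tau$ and $N$ large. Hence
\begin{equation}\label{Hh}
H(t)\le\Big(1+\frac{C\log L}{L}\Big)h(t)\qquad\hbox{for } t\ge\tau/4 .
\end{equation}

\step3 The lower bounds rest on long jumps that found new colonies.

\begin{lemma}\label{seed}
Let $F$ be a finite set of slots, $E_1,E_2,\dots$ disjoint sets of slots, and let $D$ contain all of them. Let $n\ge1$ be an integer and $q>0$. Assume that for every $a\in F$ and every set $I$ of fewer than $n$ indices,
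$$\sum_{i\notin I}\sum_{b\in E_i}J(a-b)/N\ge q .$$
Then, with probability at least $1-Cn/(q|F|)$, at least $n/2$ of the sets $E_i$ meet $A^{F,D}_1$.
\end{lemma}

\begin{proof}
Let $F_t$ be the set of slots of $F$ that have taken part in no exchange up to time $t$. They all hold mutants. The event $\{a\in F_1\}$ has probability at least $e^{-\sum J}$, and its covariance with $\{a'\in F_1\}$, $a'\ne a$, is at most $CJ(a-a')/N$. By Chebyshev's inequality, $|F_1|\ge c|F|$ except with probability $C/|F|$. This error is acceptable because $q\le\sum J$.

Let $X_t$ be the number of sets $E_i$ that meet $A_t^{F,D}$. A transition empties at most one $E_i$, and only if this set holds a single mutant. Sets are therefore emptied at total rate at most $CX_t$. While $X_t<n$ and $|F_t|\ge c|F|$, empty sets receive a mutant at total rate at least $cq|F|$. Since $F_t$ decreases, $f(t)=\E\big[(n-X_t)_+\,;\,|F_t|\ge c|F|\big]$ satisfies
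$$f'\le-\frac{cq|F|}{n}f+Cn,\qquad f(0)\le n .$$
Thus $f(1)\le Cn^2/(q|F|)$, and Markov's inequality concludes.
\end{proof}

Say that a slot $a$ \emph{carries a $(t,\rho,m,p)$-colony} if $\rho\ge\ell$ and $\P\big(|A_t^{a,B(a,\rho)}|\ge m\big)\ge p$.

\begin{lemma}\label{merge}
Assume that some slot carries a $(t,\rho,m,p)$-colony. Let $F$ be any finite set of slots, $r\ge1$, and $D$ the $2r$-neighbourhood of $F$. Then
$$\P\Big(|A^{F,D}_{t+1}|<cp\,(r/\rho)^dm\Big)\le\frac{Cr^\beta}{|F|\rho^d}+\frac{C(\rho/r)^d}{p}.$$
\end{lemma}

\begin{proof}
We may assume $r\ge20\rho$, as the bound is trivial otherwise. Let $z_i$ be the points of $\lceil5\rho\rceil\Z^d$ within distance $r$ of $F$. The boxes $D_i=B(z_i,2\rho)$ are disjoint and lie in $D$. Let $E_i$ be the set of slots of $B(z_i,\rho)$ whose site is congruent modulo $\ell$ to that of the given slot. They all carry the same colony, and $|E_i|\ge cN\rho^d$.

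There is an integer $n\ge c(r/\rho)^d$ such that every $a\in F$ has at least $2n$ points $z_i$ within distance $r$. So Lemma \ref{seed} applies with $q=cn\rho^dr^{-\beta}$. Outside an event of probability $Cr^\beta/(|F|\rho^d)$, at least $n/2$ of the $E_i$ hold a mutant at time $1$. By (P3), the number of boxes $D_i$ with at least $m$ mutants at time $t+1$ then dominates a binomial variable with $\lceil n/2\rceil$ trials and parameter $p$. By Chebyshev's inequality, it is at least $np/4$ except with probability $8/(np)$.
\end{proof}

\begin{lemma}\label{iter}
Given $p,\eps\in(0,1/2)$, there is $w_*$, independent of $N$, with the following property. Assume that every slot carries a $(t_0,\rho_0,m_0,2p)$-colony, and that $w_0=m_0\rho_0^{-2\a}\ge w_*$. Let $t_k=2^k(t_0+1)-1$. Then, conditionally on $|A_{t_0}^{a,B(a,\rho_0)}|\ge m_0$, with probability at least $1-\eps$,
$$\log|A^a_{t_k}|\ge\log m_0+(1-\eps)\frac d{d-2\a}\big((2\theta)^k-1\big)\log w_0\qquad\hbox{for all } k\ge0 .$$
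\end{lemma}

\begin{proof}
With the constant $c$ of Lemma \ref{merge}, define
$$w_k=m_k\rho_k^{-2\a},\qquad r_k=\rho_k\Big(\frac{w_k}{\log w_k}\Big)^{1/\beta},\qquad\rho_{k+1}=3r_k,\qquad m_{k+1}=cp\,(r_k/\rho_k)^dm_k .$$
Then
$$\log w_{k+1}=2\theta\log w_k+O(\log\log w_k),\qquad\log(m_{k+1}/m_k)=\theta\log w_k+O(\log\log w_k),$$
with constants depending on $p$. If $w_0$ is large, $\log w_k$ grows at least geometrically, and $\sum_k\log\log w_k/\log w_k$ is as small as we wish. So $\log(m_{k+1}/m_k)\ge(1-\eps)\theta(2\theta)^k\log w_0$. Since $\theta/(2\theta-1)=d/(d-2\a)$, the number $\log m_k$ is at least the claimed bound.

Let $G_k$ be the event $|A_{t_k}^{a,B(a,\rho_k)}|\ge m_k$. Suppose that $\P(G_k)\ge p$. On $G_k$, apply Lemma \ref{merge} at time $t_k$ with $F=A_{t_k}^{a,B(a,\rho_k)}$, $r=r_k$ and the $(t_k,\rho_k,m_k,p)$-colony. As $t_{k+1}=2t_k+1$ and $\rho_k\le r_k$, the event $G_{k+1}$ fails with conditional probability at most
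$$\frac C{\log w_k}+\frac Cp\Big(\frac{\log w_k}{w_k}\Big)^\theta .$$
These errors add up to less than $\eps$ if $w_0$ is large. This yields $\P(G_{k+1})\ge2p(1-\eps)\ge p$, which continues the induction, and also $\P(\bigcap_kG_k\mid G_0)\ge1-\eps$.
\end{proof}

\step4 The first colonies are produced by the KPP growth. This is where $\lambda_1$ enters the lower bound.

\begin{lemma}\label{base}
Let $\lambda'\in(0,\lambda)$ and $\omega>0$. There are $\rho$ and $\delta>0$ such that, for $N$ large and $0\le s\le L/\lambda'$, every slot carries an $(s,\rho,\delta e^{\lambda's},1-\omega)$-colony.
\end{lemma}

\begin{proof}
Let $D$ be a box of radius $\rho_1$. Let $\lambda_D$ be the largest eigenvalue of $\mu-\cL$ on functions vanishing outside $D$, with positive eigenfunction $\psi$, $\max\psi=1$. The Rayleigh quotient of $\phi_1\mathbf 1_D$ tends to $\lambda$ as $\rho_1\to\infty$. So we can fix $\rho_1$ such that $\lambda_D>\lambda'$ for every centre. Below, $C'$ may depend on $\rho_1$ and $\lambda'$.

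Start the process confined to $D$ with $n_0$ mutants at the centre. Let $n_s(x)$ be the number of mutants at $x$, and $Y_s=\sum_x\psi(x)n_s(x)$. The drift of $Y$ is $\lambda_DY-\sum\psi\mu n^2/N\ge\lambda_DY-C'Y^2/N$. Its jumps have size at most $1$ and total rate at most $C'Y$. For $|j|\le Y/2$ we have $(Y+j)^{-1}\le Y^{-1}-jY^{-2}+2j^2Y^{-3}$. Hence, for $Y$ above a constant $Y_*\ge2$, the generator applied to $1/Y$ is at most
$$-\frac{\lambda_D}Y+\frac{C'}N+\frac{C'}{Y^2}\le-\frac{\lambda'}Y+\frac{C'}N .$$
Let $S$ be the first time at which $Y<Y_*$. Then
$$\P(S\le s)\le Y_*\Big(\frac1{Y_0}+\frac{C's}N\Big),\qquad\E\Big[\frac1{Y_s};S>s\Big]\le\frac{e^{-\lambda's}}{Y_0}+\frac{C'}N .$$
Since $e^{\lambda's}\le N$, Markov's inequality gives $\P(Y_s<\delta'e^{\lambda's})\le\omega/3$, provided that $n_0$ is large, $\delta'$ small and $N$ large. The number of mutants is at least $Y_s$.

Now start from one mutant. For $N\ge2n_0$, a given mutant produces $n_0$ mutants at its own site after one unit of time with probability bounded below independently of $N$. There is always a mutant with which to try again. So, for some $T_0$ independent of $N$, a site holds $n_0$ mutants at one of the times $1,\dots,T_0$, except with probability $\omega/3$. By (P2), there is $\rho_2\ge\ell$ such that no path leaves $B(a,\rho_2)$ before $T_0$, except with probability $\omega/3$. Apply the previous paragraph from the first successful time, and take $\rho=\rho_1+\rho_2$ and $\delta=\min(\delta',1)e^{-\lambda'T_0}$. For $s\le T_0$, one mutant is enough.
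\end{proof}

\step5 We claim that, for every $\eps>0$ and every slot $a$,
\begin{equation}\label{low}
\P\big(\log|A^a_t|\ge(1-\eps)h(t)\ \hbox{ for all } t\ge\tau/2\big)\to1\qquad\hbox{as } N\to\infty .
\end{equation}
Fix small $\eps,\omega>0$. Put $\lambda'=\lambda/(1+\eps)$ and $\tau'=L/\lambda'$, and take $\rho,\delta$ from Lemma \ref{base}. For fixed $\sigma\in(0,1]$, that lemma gives $\log|A^a_{\sigma\tau'}|\ge h(\sigma\tau)-O(1)$ with probability at least $1-\omega$.

For fixed $\sigma\in(1,2]$, it gives $\delta N^{\sigma-1}$ mutants in $B(a,\rho)$ at time $(\sigma-1)\tau'$. Apply Lemma \ref{merge} to these mutants, with the $(\tau',\rho,\delta N,1-\omega)$-colony and $r^\beta=N^{\sigma-1}/L$. Every slot then carries a $(\sigma\tau'+1,3r,m_0,1-\omega-o(1))$-colony, with
$$\log m_0=h(\sigma\tau)+O(\log L),\qquad\log\big(m_0(3r)^{-2\a}\big)=L\,\Pi(\sigma)+O(\log L).$$
By \eqref{law}, $h(2^k\sigma\tau)=h(\sigma\tau)+\frac d{d-2\a}((2\theta)^k-1)L\,\Pi(\sigma)$. So Lemma \ref{iter} and the monotonicity of $|A_t^a|$ show that, with probability at least $1-\omega-o(1)$,
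\begin{equation}\label{net}
\log|A^a_{(1+2\eps)s\tau}|\ge(1-\eps)h(s\tau)
\end{equation}
for all $s=2^k\sigma$, $k\ge0$.

Use finitely many values of $\sigma\in(0,2]$, chosen so that the resulting values of $s$ meet every interval $[s',(1+\eps)s']$ with $s'\ge1/8$. Their number depends only on $\eps$, and $\omega$ is arbitrary. So \eqref{net} holds for all these $s$ with probability tending to $1$. Since $|A^a_t|$ is nondecreasing and $h$ is concave with $h(0)=0$, we get \eqref{low} with $C\eps$ in place of $\eps$.

Conversely, by Markov's inequality, $Z(n)\le n^2e^{H(n)}$ for all integers $n\ge\tau$ with probability tending to $1$. Together with \eqref{Hh} and \eqref{low}, this proves the statement on $Z(t)$ in Theorem \ref{thm1}.

\step6 It remains to locate the level sets. Write $R=R_N(t)$. For $t\ge\tau$,
\begin{equation}\label{two}
\beta\log R=2h(t/2)-L,\qquad2h(t/4)-h(t/2)\le\frac\a\theta\log R .
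\end{equation}
The identity follows from \eqref{hrec}. The left-hand side of the inequality vanishes for $t\le2\tau$. For larger $t$ it equals $2\a\log R_N(t/2)$, and $2\theta\log R_N(t/2)\le\log R$. Moreover, uniformly in $t\ge T\tau$, we have $R\to\infty$, $t=R^{o(1)}$ and $h(t)=O(\log R)$.

By \eqref{Hh} and \eqref{two}, $e^{2H(t/2)}/N\le R^{\beta+o(1)}$. Lemma \ref{upper}(b) now gives the second limit in \eqref{level}.

For the first limit we may take $\eps$ small. Let
$$r=R^{1-\eps},\qquad s=(t-1)/2,\qquad m=e^{h(t/2)}R^{-\beta\eps/4},$$
and let $b$ be a slot at a site $|x|\le r$. Let $F$ be the set of mutants in $B(0,r)$ at time $s$. Let $E$ be the set of slots in $B(x,r)$, at time $s+1$, from which $b$ is reached at time $t$. The sets $F$ and $E$ and the clocks in $(s,s+1)$ are independent. By (P1) and Lemma \ref{upper}(a), each of the two sets has fewer than $m$ elements with probability at most
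$$\max_a\P\big(|A^a_s|<2m\big)+\frac{1+Ct^3r^{-2\a}e^{2H(t/4)}}m .$$
The first term tends to $0$ by \eqref{low}. By \eqref{Hh} and \eqref{two}, the second is at most $1/m+R^{\a/\theta-2\a+C\eps+o(1)}$. This tends to $0$ for small $\eps$, since $1/\theta<2$.

If $|F|,|E|\ge m$, apply Lemma \ref{seed} with $n=1$, $E_1=E$ and $q=c|E|r^{-\beta}/N$. A path joins $F$ at time $s$ to $E$ at time $s+1$, except with probability
$$CNr^\beta/m^2=CR^{-\beta\eps/2}\to0 .$$
In that case $b$ holds a mutant at time $t$. This proves Theorem \ref{thm1}.\qed

\section{The proof of Theorem \ref{thm2}}
Now $N\ge2$ is fixed and constants may depend on it. We write $A_t=A_t^a$, where the slot $a$ is arbitrary.

\step1 We first show that, for some $c>0$,
\begin{equation}\label{pos}
\liminf_{t\to\infty}t^{-\eta}\log|A_t|\ge c\qquad\hbox{almost surely.}
\end{equation}
Lemma \ref{base} is not available for small $N$, and the following lemma replaces it.

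\begin{lemma}\label{small}
Let $\gamma\in(2\a,d)$. There are $p,C>0$ such that, for every large $\rho$ and a suitable $t$, every slot carries a $(t,C\rho,\rho^\gamma,p)$-colony.
\end{lemma}

\begin{proof}
Put $m=\lceil\rho^\gamma\rceil$, $\nu=\a(1-\gamma/d)$ and $T_1=c_0\rho^{2\a}$. The walk $W$ moves by more than $\rho$ within time $T_1$ with probability at most $Cc_0$. To see this, bound the probability of a jump longer than $\rho$, and apply Doob's inequality to the sum of the other jumps. Choose $c_0$ so that $Cc_0\le1/100$.

Let $F$ be a set of $n$ slots, $1\le n\le m$, and let $D'$ and $D$ be its neighbourhoods of radii $\rho$ and $2\rho$. It suffices to prove that, for large $\rho$,
\begin{equation}\label{gain}
\P\big(|A^{F,D}_{T_1}|\ge\min(n\rho^\nu,m)\big)\ge1/2,
\end{equation}
and to apply this $\lceil\gamma/\nu\rceil+1$ times, discarding any mutants in excess of $m$.

Let $n'=2\lceil\min(n\rho^\nu,m)\rceil$. Consider the subprocess of $A^{F,D}$ in which conversions are allowed only in $D'$, and only until the time $S$ of the $n'$-th conversion. It never has more than $5m$ mutants. So any slot is exchanged with a slot of a site free of mutants at rate at least $cm^{-2\a/d}$.

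Call one of the $n$ initial individuals \emph{active} as long as it has not left $D'$, and \emph{blocked} when its site holds only mutants. Let $V$ and $U$ be the expected total times, before $\min(S,T_1)$, that active individuals spend blocked and unblocked, respectively. An unblocked active individual converts at rate at least $c$, so $U\le Cn'$. A blocked individual becomes unblocked at rate at least $cm^{-2\a/d}$, through an exchange of another slot of its site; here we use $N\ge2$. The reverse transition has rate at most $C$. The two kinds of transitions alternate, so $cm^{-2\a/d}V\le CU+n$. Therefore
$$nT_1\Big(\P(S>T_1)-\frac1{100}\Big)\le U+V\le Cm^{2\a/d}n'\le CnT_1\rho^{-\nu}.$$
For large $\rho$ this gives $\P(S>T_1)\le1/50$. Each converted individual leaves $D$ before time $T_1$ with conditional probability at most $1/100$. By Markov's inequality, more than $n'/2$ of them do so with probability at most $1/50$. This proves \eqref{gain}.
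\end{proof}

For these colonies $w_0=c\rho^{\gamma-2\a}$, which is as large as we wish while $p$ stays fixed. By Lemma \ref{iter} and the monotonicity of $|A_t|$, the event in \eqref{pos} has probability at least some $p'>0$, for every starting slot. Restarting from a mutant present at time $n$ shows that its conditional probability given the past up to $n$ is at least $p'$. By L\'evy's zero-one law, it has probability $1$.

\step2 We construct the limit function. Put $\Lambda_k=(2\theta)^k$ and $H_k(t)=H(2^kt)/\Lambda_k\ge0$. By Lemma \ref{upper}(c), $H_{k+1}(t)\le H_k(t)+e_k(t)$ with $\sum_k e_k(t)<\infty$. Hence $H_k$ converges pointwise on $(0,\infty)$, and locally uniformly by concavity, to a function $\Psi$. This function is concave and nondecreasing, satisfies $\Psi(2t)=2\theta\Psi(t)$, and is positive by \eqref{pos}. It is therefore increasing, and $H(t)\sim\Psi(t)$. Markov's inequality and the Borel-Cantelli lemma at integer times give
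\begin{equation}\label{limsup}
\limsup_{t\to\infty}\frac{\log|A_t|}{\Psi(t)}\le1\qquad\hbox{almost surely.}
\end{equation}

The mean could a priori be carried by rare events. We show that at suitable times these events are not too rare and take place in a small ball, so that they can be used as colonies.

Call $s>0$ \emph{extremal} if $\Psi$ is affine on no neighbourhood of $s$. The set of extremal points is closed in $(0,\infty)$ and invariant under multiplication by $2^{\pm1}$. It is nonempty, because no positive affine function satisfies $\Psi(2t)=2\theta\Psi(t)$.

\begin{lemma}\label{rare}
Let $s$ be extremal, $y=\Psi(s)$ and $\eps\in(0,1)$. There are times $s_k=2^k(s+o(1))$ such that, for large $k$, some slot carries an
$$\big(s_k,\ e^{(1+\eps)\Lambda_ky/d},\ e^{(1-\eps)\Lambda_ky},\ e^{-2\eps\Lambda_ky}\big)\hbox{-colony}.$$
\end{lemma}

\begin{proof}
A least concave majorant is affine on any interval where it exceeds the function by a positive constant, since otherwise a short chord would lower it. Now $\Psi=\lim H_k$ is not affine near $s$. So, for each small $\delta>0$, the inequality $H_k(t)\ge\Lambda_k^{-1}\log M(2^kt)+\delta$ holds on all of $[s-\delta,s+\delta]$ for only finitely many $k$. A diagonal choice gives $s_k=2^k(s+o(1))$ with $\log M(s_k)=\Lambda_k(y+o(1))$.

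Let $a_k$ attain the maximum defining $M(s_k)$, and let $\rho_k=e^{(1+\eps)\Lambda_ky/d}$. We have $2H(s_k/2)=\Lambda_k(y/\theta+o(1))$ and $1/\theta=1+2\a/d$. By Lemma \ref{upper}(a), paths from $a_k$ that leave $B(a_k,\rho_k)$ contribute at most
$$1+\exp\big(\Lambda_k((1-2\a\eps/d)y+o(1))\big)\le M(s_k)/2$$
to the mean. The size of the confined process at time $s_k$ thus has mean at least $e^{\Lambda_k(y-o(1))}$. It is also at most $N(2\rho_k+1)^d\le Ce^{(1+\eps)\Lambda_ky}$. Hence it exceeds $e^{(1-\eps)\Lambda_ky}$ with probability at least $e^{-\Lambda_k(\eps y+o(1))}$.
\end{proof}

\step3 We prove the matching lower bound. Let $X_0(t)$ be the essential infimum of the random variable $\liminf_k\Lambda_k^{-1}\log|A_{2^kt}|$, and let $X(t)=\inf_{t'>t}X_0(t')$. The deterministic function $X$ is nondecreasing and satisfies $X(2t)=2\theta X(t)$. It is positive by \eqref{pos} and finite by \eqref{limsup}. We claim that, for $s$ extremal and $s'>0$,
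\begin{equation}\label{key}
X(s')>\frac{2\a}d\Psi(s)\quad\Longrightarrow\quad X(s+s')\ge\theta\big(X(s')+\Psi(s)\big).
\end{equation}

Let $y=\Psi(s)$, $\frac{2\a}dy<x<X(s')$ and $s''>s'$. Then $\theta(x+y)>y$. Almost surely, $|A_{2^ks''}|\ge e^{\Lambda_kx}$ for all large $k$. When this inequality holds, apply Lemma \ref{merge} with $F=A_{2^ks''}$, $r^\beta=e^{\Lambda_k(x+y)}$ and the colony of Lemma \ref{rare}. The error probability is at most
$$Ce^{-\eps\Lambda_ky}+Ce^{\Lambda_k((1+3\eps)y-\theta(x+y))},$$
which is summable for small $\eps$. So, almost surely, for all large $k$,
$$|A_{2^ks''+s_k+1}|\ge c\,e^{\Lambda_k(\theta(x+y)-4\eps y)} .$$
Hence $X_0(t')\ge\theta(x+y)-4\eps y$ for every $t'>s+s''$. Letting $\eps\to0$, $x\to X(s')$ and $s''\to s'$ proves \eqref{key}.

Let $s$ be extremal and $x=X(s)$. Let $j\ge0$ be the least integer such that $y_j=\Psi(2^{-j}s)<\frac d{2\a}x$. By \eqref{key},
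$$2\theta x=X(2s)\ge X(s+2^{-j}s)\ge\theta(x+y_j),$$
so $x\ge y_j$. If $j\ge1$, then $y_j=y_{j-1}/(2\theta)\ge\frac\beta{4\a}x>x$, a contradiction. Thus $j=0$, and $X(s)\ge\Psi(s)$.

Every other point lies in an interval $[s_-,s_+]$ on which $\Psi$ is affine, with extremal endpoints and $s_+\le2s_-$. On this interval
$$X\ge\Psi(s_-)\ge\frac{\Psi(s_+)}{2\theta}>\frac{2\a}d\Psi(s_+),$$
so \eqref{key} applies when $s$ is an endpoint and $s'$ lies in the interval. Let $\Delta$ be the supremum of $\Psi-X$ on the interval. Given $t$ in it, let $s$ be the nearest endpoint and $s'=2t-s\in[s_-,s_+]$. Then
$$X(t)=\frac{X(2t)}{2\theta}\ge\frac{X(s')+\Psi(s)}2\ge\Psi(t)-\frac\Delta2 .$$
So $\Delta\le\Delta/2$, that is, $\Delta\le0$.

Hence $X\ge\Psi$ everywhere, and $X_0\ge\Psi$ by the continuity of $\Psi$. Use this on finer and finer finite subsets of $[1,2]$, together with the monotonicity of $|A_t|$ and \eqref{limsup}. We obtain $\log|A_t|\sim\Psi(t)$ almost surely. This is (i), with $\Phi_N=\Psi/d$.

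\step4 For (ii), repeat Step 6 of Section 2 as $t\to\infty$, with $h=\Psi$ and $R=e^{\Phi_N(t)}$. The relation $H\sim\Psi$ replaces \eqref{Hh}, and (i) replaces \eqref{low}. By the scaling of $\Psi$, the inequality in \eqref{two} is an equality, and the identity holds up to the constant $L$, which only changes constant factors.

For (iii), the argument of Lemma \ref{upper}(a), with $n=(C_0+1)t$, shows that some path leaves $B(0,r)$ before time $t$ with probability at most $e^{-t}+C(t/r)^{2\a}tM(t)$. This tends to $0$ for $r^{2\a}=e^{(1+\eps)\Psi(t)}$. Conversely, apply Lemma \ref{seed} with $F=A_{t-1}$, $n=1$, $E_1$ the complement of $B(0,r)$ and $q=cr^{-2\a}$. There is a mutant outside $B(0,r)$ at time $t$, except with conditional probability $Cr^{2\a}/|A_{t-1}|$. By (i), this tends to $0$ for $r^{2\a}=e^{(1-\eps)\Psi(t)}$.

Finally, \eqref{Hh} and \eqref{low} give $H(t)\sim h(t)$ as $N\to\infty$, uniformly in $t\ge\tau$. Since $\Lambda_k^{-1}h(2^kt)\to\frac{dL}{d-2\a}\Pi(t/\tau)$ as $k\to\infty$, the asymptotics of $\Phi_N$ follow. The function $t^{-\eta}\Pi(t)$ is not constant. Therefore $t^{-\eta}\Phi_N(t)$, which is periodic in $\log_2t$, is not constant for large $N$. Theorem \ref{thm2} is proved.\qed

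\section{Concluding remarks}
The limits $N\to\infty$ and $t\to\infty$ do not commute, and \eqref{law} describes the whole passage from one order of limits to the other. The exponential law governs the front only up to the distance $N^{1/(d+2\a)}$, the range of the jumps made in unit time from one saturated site.

The theorems leave out the case $d=1$, $\a\ge1/2$. Lemma \ref{upper} still holds there. For fixed $N$ it gives $\log\E Z(t)=O(\log^2t)$ if $\a=1/2$ and $\log\E Z(t)=O(\log t)$ if $\a>1/2$, in agreement with \cite{HF,CD}.

We have used that the number of mutants never decreases, so systems with deaths would need a separate survival argument. We also do not know whether $t^{-\eta}\Phi_N(t)$ is nonconstant for every $N\ge2$.

\end{document}
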